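\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Coxeter groups dividing strictly convex domains]
      {Non-lattice Coxeter groups dividing strictly convex domains\\
       in dimensions five and six}
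\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that in dimensions $d=5$ and $d=6$ infinitely many Coxeter groups act
cocompactly by reflections on strictly convex projective domains without being
quasi-isometric to $\HH^d$. Benoist found such a Coxeter group in dimension $4$.
The fundamental polytope is combinatorially the product of a simplex and a
$2n$-gon, for any $n\ge3$. The rank condition on its Cartan matrix reduces to a
problem on plane polygons, which has a closed-form solution made of two
logarithmic spirals. Each action moves in a family with $2n-4$ parameters, and
none of the Coxeter diagrams belongs to a polyhedron in a real hyperbolic space of
any dimension. All calculations are exact and can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{properly convex domain} $\Omega$ is an open subset of the projective
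sphere $\Sph^d$ that is convex and bounded in some affine chart. It is
\emph{strictly convex} if its boundary contains no segment. A discrete group of
projective transformations \emph{divides} $\Omega$ if it acts on $\Omega$ with
compact quotient. The basic examples are the cocompact lattices of
$\mathrm{Isom}(\HH^d)$, which divide an ellipsoid.

A group dividing a strictly convex domain is Gromov hyperbolic
\cite{Benoist2004}, and for $d\le3$ it is isomorphic to such a lattice, by
uniformization and geometrization. Benoist \cite{Benoist2006qi} showed that this
fails for $d=4$, by exhibiting a Coxeter group that divides a strictly convex
domain and is not quasi-isometric to $\HH^4$. Kapovich \cite{Kapovich2007} then
obtained non-lattice examples for every $d\ge4$ from the manifolds of Gromov and
Thurston \cite{GromovThurston1987}, a construction that does not produce
reflection groups. Above dimension $4$, Benoist \cite{Benoist2006iv} and Choi, Lee
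and Marquis \cite{ChoiLeeMarquis2020} found non-lattice Coxeter groups dividing
properly convex domains, but these groups contain $\ZZ^2$ and the domains are not
strictly convex. Gromov hyperbolic non-lattice Coxeter groups with sphere boundary
have been realized in other geometries: by Lee and Marquis
\cite{LeeMarquis2019} in anti-de Sitter geometry for $4\le d\le8$, and by them and
by Douba \cite{Douba2026} in $\HH^5$ for $d=4$. See \cite{LeeMarquisSurvey} for a
survey. To our knowledge, no Coxeter group with Benoist's two properties was known
for any $d\ge5$.

In \S\ref{sec:groups} we define Coxeter groups $W_{d,n}$ with $2n+d-1$ generators.

\begin{theorem}
\label{thm:main}
Let $d\in\{4,5,6\}$ and $n\ge3$.
\begin{enumerate}
\item[(a)] $W_{d,n}$ divides a strictly convex domain in $\Sph^d$, with the
generators acting as reflections. There is a $(2n-4)$-parameter family of pairwise
non-conjugate such actions.
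\item[(b)] $W_{d,n}$ is not quasi-isometric to $\HH^d$, and its diagram is not the
diagram of a Coxeter polyhedron in $\HH^N$, of finite or infinite volume, for any
$N$.
\item[(c)] $W_{d,n}$ has a $P_1$-Anosov representation into $\mathrm O(d,2)$, with
the generators acting as reflections.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:main}
For $d=5$ and for $d=6$ there are infinitely many pairwise non-isomorphic Coxeter
groups that divide a strictly convex domain in $\Sph^d$ and are not
quasi-isometric to $\HH^d$.
\end{corollary}

Like \cite{Benoist2006qi,ChoiLeeMarquis2020,LeeMarquis2019}, we fix a labelled
combinatorial polytope (\S\ref{sec:groups}) and look for a Cartan matrix of the
right rank. We eliminate one Lann\'er subdiagram by orthogonal projection, as in
Vinberg's method of local determinants \cite{Vinberg1984}, and are left with a
problem about $2n$ vectors in a plane. Its symmetric version has no solution
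(\S\ref{sec:restrictions}), and its non-symmetric version has an explicit one
(\S\ref{sec:construction}). Geometrically this is projective bending along walls
through a common subspace of codimension two, which is the idea of
\cite{Kapovich2007}. There the total angle around the subspace is less than
$2\pi$. Here it exceeds $2\pi$, as in the anti-de Sitter constructions of
\cite{LeeMarquis2019,MST2023}, on which part (c) is modelled. We do not treat
$d\ge7$ (Remark~\ref{rem:seven}). The published results we use are listed in
\S\ref{sec:assumptions}.

\section{Preliminaries}
\label{sec:prelim}

Let $W$ be a Coxeter group with generating set $S$ and labels $m_{st}$. Its
\emph{diagram} has node set $S$ and an edge $st$ when $m_{st}\ge3$; the label $3$
is not written. A subset of $S$ is \emph{elliptic} if it generates a finite group.
A subset with finite labels has a \emph{Gram matrix} $(-2\cos(\pi/m_{st}))$, with
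diagonal entries $2$, and is elliptic exactly when this matrix is positive
definite. A minimal non-elliptic subset of order at least $3$ is \emph{affine} if
its Gram matrix is degenerate, and \emph{Lann\'er} otherwise. A Lann\'er diagram
of order $k$ has signature $(k-1,1)$, and $k\le5$ \cite{Lanner1950}.

\begin{theorem}[Moussong \cite{Moussong1988}]
\label{thm:moussong}
$W$ is Gromov hyperbolic if and only if $S$ contains neither an affine subset of
order at least $3$ nor two disjoint non-elliptic subsets with no edge between them.
\end{theorem}

Let $V$ be a real vector space of dimension $d+1$ and $\Sph^d$ its sphere of rays.
For $s\in S$ let $v_s\in V$ and $\alpha_s\in V^*$ satisfy $\alpha_s(v_s)=2$, and
put $\rho(s)x=x-\alpha_s(x)v_s$. The \emph{Cartan matrix} is
$A_{st}=\alpha_s(v_t)$. For $s\ne t$ with $m_{st}<\infty$ we require
\begin{equation}
\label{eq:cartan}
A_{st}=A_{ts}=-2\cos(\pi/m_{st}).
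\end{equation}
No symmetry is required when $m_{st}=\infty$.

\begin{theorem}[Tits, Vinberg \cite{Vinberg1971}; see
{\cite[Thm.~1.5]{Benoist2009}}]
\label{thm:vinberg}
Suppose that $P=\{\alpha_s\le0\text{ for all }s\}\subset\Sph^d$ is a $d$-polytope
whose facets are indexed by $S$, that facets $s,t$ meet in codimension two exactly
when $m_{st}<\infty$, and that \eqref{eq:cartan} holds for these pairs. Then $\rho$
extends to a discrete faithful representation of $W$, the translates of $P$ tile a
convex set $\Omega$, and $W$ acts properly on the interior of $\Omega$. If the
facets at each vertex of $P$ form an elliptic subset, then $\Omega$ is open.
\end{theorem}

\begin{theorem}[Benoist \cite{Benoist2004}]
\label{thm:benoist}
A properly convex domain divided by a group $\Gamma$ is strictly convex if and only
if $\Gamma$ is Gromov hyperbolic.
\end{theorem}

\begin{theorem}[Sullivan, Tukia \cite{Tukia1986}; see \cite{DrutuKapovich2018}]
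\label{thm:tukia}
A finitely generated group quasi-isometric to $\HH^d$, $d\ge3$, acts properly and
cocompactly by isometries on $\HH^d$.
\end{theorem}

\begin{theorem}[Danciger, Gu\'eritaud, Kassel, Lee, Marquis \cite{DGKLM}]
\label{thm:anosov}
Let $W$ be infinite, irreducible and Gromov hyperbolic, and let $V$ have any finite
dimension. Suppose that $\{\alpha_s\le0\text{ for all }s\}$ has non-empty interior,
that \eqref{eq:cartan} holds when $m_{st}<\infty$, and that $A_{st}<0$ and
$A_{st}A_{ts}>4$ when $m_{st}=\infty$. Then $\rho$ extends to a $P_1$-Anosov
representation of $W$.
\end{theorem}

We write $\tau=(1+\sqrt5)/2=2\cos(\pi/5)$ and $\beta=2\cos(\pi/10)$, so that
$\tau^2=\tau+1$ and $\beta^2=\tau+2$.

\section{The groups}
\label{sec:groups}

Fix $d\in\{4,5,6\}$ and $n\ge3$. We define a diagram $L$ on the nodes
$1,\dots,d-1$, and a node $p_j\in L$ for each $j\in\ZZ/2n$ that depends only on the
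parity of $j$.
\begin{itemize}
\item For $d=4$: $m_{12}=10$, $m_{23}=3$, and $p_j=3$.
\item For $d=5$: $m_{12}=5$, $m_{23}=m_{24}=3$, and $p_j=3$ for even $j$, $p_j=4$
for odd $j$.
\item For $d=6$: $m_{12}=5$, $m_{23}=m_{34}=m_{45}=3$, and $p_j=5$.
\end{itemize}
All other labels in $L$ are $2$. The group $W=W_{d,n}$ has generating set
$S=L\cup\{r_j:j\in\ZZ/2n\}$. For $s\in L$ and $i\ne j$ the remaining labels are
\[
m(r_j,s)=\begin{cases}3,&s=p_j,\\ 2,&s\ne p_j,\end{cases}
\qquad
m(r_i,r_j)=\begin{cases}2,&i-j=\pm1,\\ \infty,&\text{otherwise.}\end{cases}
\]
The edges with finite label form a spanning tree $T$ of the diagram.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,every node/.style={font=\small}]
\begin{scope}
  \draw (0,0)--node[above]{$10$}(1,0)--(2,0)--(2.7,.5) (2,0)--(2.7,-.5);
  \foreach \x/\y in {0/0,1/0,2/0,2.7/.5,2.7/-.5}{\fill (\x,\y) circle (2.2pt);}
  \node[below] at (0,0) {$1$}; \node[below] at (1,0) {$2$};
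  \node[below] at (2,0) {$3$};
  \node[right] at (2.7,.5) {$r_0$}; \node[right] at (2.7,-.5) {$r_1$};
\end{scope}
\begin{scope}[xshift=4.3cm]
  \draw (0,0)--node[above]{$5$}(1,0)--(1.7,.5)--(2.7,.5)
        (1,0)--(1.7,-.5)--(2.7,-.5);
  \foreach \x/\y in {0/0,1/0,1.7/.5,1.7/-.5,2.7/.5,2.7/-.5}
    {\fill (\x,\y) circle (2.2pt);}
  \node[below] at (0,0) {$1$}; \node[below] at (1,0) {$2$};
  \node[above] at (1.7,.5) {$3$}; \node[below] at (1.7,-.5) {$4$};
  \node[right] at (2.7,.5) {$r_0$}; \node[right] at (2.7,-.5) {$r_1$};
\end{scope}
\begin{scope}[xshift=8.6cm]
  \draw (0,0)--node[above]{$5$}(1,0)--(4,0)--(4.7,.5) (4,0)--(4.7,-.5);
  \foreach \x/\y in {0/0,1/0,2/0,3/0,4/0,4.7/.5,4.7/-.5}
    {\fill (\x,\y) circle (2.2pt);}
  \foreach \x/\k in {0/1,1/2,2/3,3/4,4/5}{\node[below] at (\x,0) {$\k$};}
  \node[right] at (4.7,.5) {$r_0$}; \node[right] at (4.7,-.5) {$r_1$};
\end{scope}
\end{tikzpicture}
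\caption{The subdiagram $L\cup\{r_0,r_1\}$ for $d=4,5,6$. Every
$L\cup\{r_j,r_{j+1}\}$ has the same shape.}
\label{fig:diagram}
\end{figure}

\begin{lemma}
\label{lem:elliptic}
The minimal non-elliptic subsets of $S$ are the Lann\'er diagram $L$ and the pairs
$\{r_i,r_j\}$ with label $\infty$. The group $W$ is Gromov hyperbolic.
\end{lemma}
\begin{proof}
$L$ is on Lann\'er's list. Since $2n\ge6$, a subset containing neither $L$ nor a
pair with label $\infty$ lies in $(L\setminus\{s\})\cup\{r_j,r_{j+1}\}$ for some
$s$ and $j$. By Figure~\ref{fig:diagram}, for $s=1,\dots,d-1$ these subsets have
the types
\[
\begin{array}{ll}
d=4:& D_4,\quad A_1\times A_3,\quad I_2(10)\times A_1^2;\\[2pt]
d=5:& A_5,\quad A_1\times A_2^2,\quad H_4\times A_1,\quad H_4\times A_1;\\[2pt]
d=6:& D_6,\quad A_1\times D_5,\quad I_2(5)\times D_4,\quad H_3\times A_3,\quad
      H_4\times A_1^2.
\end{array}
\]
All are elliptic, which proves the first claim and excludes affine subsets of order
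at least $3$. Every $r_j$ is joined to $L$. Two disjoint pairs with label $\infty$
and no edge between them would give a $4$-cycle in the cycle $\ZZ/2n$, which is
impossible. So Theorem~\ref{thm:moussong} applies.
\end{proof}

Let $U$ be the space with basis $(e_s)_{s\in L}$ and with the form
$\ip{\cdot}{\cdot}$ of signature $(d-2,1)$ given by the Gram matrix of $L$. Define
$\omega_s\in U$ by $\ip{\omega_s}{e_t}=-\delta_{st}$. The $t$-th coordinate of
$\omega_s$ is then $-\ip{\omega_s}{\omega_t}$. Table~\ref{tab:data} gives the
vectors $\omega_{p_j}$, whose coordinates are all positive. Put
\[
\kappa=-\ip{\omega_{p_j}}{\omega_{p_j}}=\frac{\tau-1}{2},\qquad
\kappa'=-\ip{\omega_{p_j}}{\omega_{p_{j+1}}},\qquad
c=\frac{\kappa'}{2+\kappa}.
\]
In each case $0<c<\frac12$ and $\kappa\le\kappa'\le\kappa+\frac12$.

\begin{table}[ht]
\centering
\small
\caption{The vectors $\omega_{p_j}$ in the basis $(e_s)$, and the constants.}
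\label{tab:data}
\begin{tabular}{clcc}
\toprule
$d$ & vectors & $2\kappa'$ & $c$\\
\midrule
$4$ & $2\omega_3=(\beta\tau,\ 2\tau,\ \tau-1)$ & $\tau-1$ & $(\tau-1)/(\tau+3)$\\
$5$ & $2\omega_3=(\tau+1,\ 2\tau,\ \tau-1,\ \tau)$ & $\tau$ & $\tau/(\tau+3)$\\
    & $2\omega_4=(\tau+1,\ 2\tau,\ \tau,\ \tau-1)$ & & \\
$6$ & $2\omega_5=(3\tau+2,\ 4\tau+2,\ 3\tau+1,\ 2\tau,\ \tau-1)$ & $\tau-1$ &
      $(\tau-1)/(\tau+3)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Restrictions}
\label{sec:restrictions}

The two obstructions below hold whatever the distances between the mirrors with
label $\infty$. Gromov hyperbolic Coxeter groups with the property in
Lemma~\ref{lem:anyN} were earlier constructed by Felikson and Tumarkin
\cite{FeliksonTumarkin2005}.

\begin{lemma}
\label{lem:anyN}
The diagram of $W$ is not the diagram of a Coxeter polyhedron in any $\HH^N$.
\end{lemma}
\begin{proof}
Suppose it is, and scale the outward normals to have square $2$. Normals with label
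$\infty$ then have product at most $-2$. The normals indexed by $L$ span a copy of
$U$ in $\RR^{N,1}$, whose orthogonal complement is positive definite. The normal of
$r_j$ is $\omega_{p_j}+w_j$ with $w_j\in U^\perp$. For distinct $i,j\in\{0,2,4\}$ we
get $\ip{w_j}{w_j}=2+\kappa$ and $\ip{w_i}{w_j}\le\kappa-2$. Hence
\[
0\le|w_0+w_2+w_4|^2\le3(2+\kappa)+6(\kappa-2)=9\kappa-6<0,
\]
a contradiction.
\end{proof}

\begin{lemma}
\label{lem:noaction}
$W$ has no faithful proper isometric action on $\HH^d$ in which every $s\in S$ is a
reflection in a hyperplane.
\end{lemma}
\begin{proof}
Suppose it has, and let $\nu_s$ be a normal of square $2$ to the mirror of $s$. If
$m_{st}<\infty$, then $\ip{\nu_s}{\nu_t}=\pm2\cos(k\pi/m_{st})$ with $k$ prime to
$m_{st}$. Choose the signs of the $\nu_s$ so that the products along the tree $T$
are negative. Every product with finite label then equals $-2\cos(\pi/m_{st})$,
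except that $\ip{\nu_1}{\nu_2}$ might be $-2\cos(3\pi/10)$ for $d=4$, or
$-2\cos(2\pi/5)$ for $d=5,6$.

In these exceptional cases the off-diagonal entries of
$(\ip{\nu_s}{\nu_t})_{s,t\in L}$ are at most, in absolute value, those of $B_3$,
$D_4$ and $A_5$ respectively, so this matrix is positive definite. The infinite
group generated by $L$ then fixes a point of $\HH^d$, contrary to properness.

So the $\nu_s$ with $s\in L$ span a copy of $U$, and $U^\perp$ is a Euclidean plane.
Write $\nu_{r_j}=\omega_{p_j}+w_j$ with $w_j\in U^\perp$. Then $|w_j|^2=2+\kappa$
and $\ip{w_j}{w_{j+1}}=\kappa'$, so $w_{j+1}$ is obtained from $w_j$ by a rotation
through $\pm\theta$, where $\cos\theta=c$. Since $r_{j-1}\ne r_{j+1}$ and
$p_{j-1}=p_{j+1}$, we have $w_{j-1}\ne w_{j+1}$, so all these rotations have the
same sign. Thus $2n\theta\in2\pi\ZZ$, and $2c$ is an algebraic integer. But $\tau$
and $\tau-1$ are units and $\tau+3$ has norm $11$ in $\QQ(\sqrt5)$, so $2c$ has norm
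$\pm4/11$, a contradiction.
\end{proof}

\section{The construction}
\label{sec:construction}

\subsection{Balanced polygons}
Call a cyclic sequence $(\xi_j)_{j\in\ZZ/2n}$ of non-zero vectors in a real plane
\emph{balanced} if their rays turn exactly once around the origin, each step being
through an angle in $(0,\pi)$, and
\begin{equation}
\label{eq:balanced}
c\,\xi_j=t_j\,\xi_{j+1}+(1-t_j)\,\xi_{j-1}\qquad\text{with }0<t_j<1
\end{equation}
for all $j$. A regular polygon would need $c=\cos(\pi/n)$, whereas
$c<\frac12\le\cos(\pi/n)$.

\begin{lemma}
\label{lem:spiral}
A balanced sequence exists.
\end{lemma}
\begin{proof}
Take the plane to be $\CC$. Let $q>1$ solve $q+q^{-1}=2\cos(\pi/n)/c$, and put
$\zeta=qe^{i\pi/n}$. Then $\zeta^2+q^2=2q\cos(\pi/n)\,\zeta=c(1+q^2)\zeta$, that is,
\begin{equation}
\label{eq:zeta}
\zeta-c=-q^2(\zeta^{-1}-c).
\end{equation}
Let $\sigma$ be the $\RR$-linear involution of $\CC$ that fixes $1$ and negates
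$\zeta-c$. It exchanges the upper and lower half-planes. Define
\[
\xi_j=\zeta^j,\qquad \xi_{-j}=\sigma(\zeta^j)\qquad(0\le j\le n).
\]
This is consistent because $\xi_0=1$ and $\xi_n=-q^n$ are real, and the rays turn
once around the origin as required.

For $0<j<n$, multiplying \eqref{eq:zeta} by $\zeta^j$ gives \eqref{eq:balanced} with
$t_j=1/(1+q^2)$. Applying $\sigma$ gives it for $-j$. The vectors
$\xi_1-c\xi_0=\zeta-c$ and, by \eqref{eq:zeta},
$\xi_{n-1}-c\xi_n=q^{n-2}(\zeta-c)$ are both negated by $\sigma$. This gives
\eqref{eq:balanced} for $j=0$ and $j=n$, with $t_j=\frac12$.
\end{proof}

\begin{lemma}
\label{lem:family}
Near the point given by Lemma~\ref{lem:spiral}, the vectors $t=(t_j)$ that belong to
balanced sequences form a manifold of dimension $2n-4$.
\end{lemma}
\begin{proof}
Keep $\xi_0,\xi_1$ fixed and use \eqref{eq:balanced} for $j=1,\dots,2n$ as a
recurrence. Let $M(t)$ be the linear map taking $(\xi_0,\xi_1)$ to
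$(\xi_{2n},\xi_{2n+1})$. The condition on the rays is open, so near our point the
set in question is $M^{-1}(\mathrm{id})$. It suffices to show that the differential
of $M$ there has rank $4$.

Changing $t_j$ fixes $\xi_j$ and moves $\xi_{j+1}$ parallel to
$\xi_{j+1}-c\xi_j$, and all later terms depend linearly on this pair. So
$\partial M/\partial t_j$ is a non-zero multiple of the projection $\pi_j$ with
kernel $\RR\xi_j$ and image $\RR(\xi_{j+1}-c\xi_j)$. With
$a=(\zeta-c)/(2i\im\zeta)$ we have
\[
\pi_j(z)=az-ae^{2\pi ij/n}\,\bar z,\qquad \pi_{-j}=\sigma\pi_j\sigma
\qquad(0\le j<n).
\]
As $n\ge3$, the maps $\pi_0,\dots,\pi_{n-1}$ span the $3$-dimensional space
$E=\{z\mapsto\lambda az+\mu\bar z:\lambda\in\RR,\ \mu\in\CC\}$. It remains to see
that $\sigma E\sigma\ne E$.

The orthogonal complement of $E$ for the trace form is spanned by multiplication by
$i/a$, and $i/a$ is not real since $\re a=\frac12$. If $\sigma E\sigma=E$, then
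$\sigma$ normalizes the algebra of multiplications by complex numbers, and so is
complex conjugation. This forces $\re\zeta=c$, whereas $\re\zeta=q\cos(\pi/n)>c$.
\end{proof}

\subsection{The polytope}
\label{sec:polytope}
Let $Y$ be a real plane and $(\xi_j)$ any balanced sequence in $Y^*$. The line
through $\xi_{j-1}$ and $\xi_{j+1}$ contains the independent vectors $c\xi_j$ and
$\xi_{j+1}$, so it misses the origin. There is therefore a unique $u_j\in Y$ with
\begin{equation}
\label{eq:dual}
\xi_{j\pm1}(u_j)=c,\qquad \xi_j(u_j)=1 .
\end{equation}
On $V=U\oplus Y$, of dimension $d+1$, define for $s\in L$ and $j\in\ZZ/2n$
\begin{align*}
v_s&=(e_s,0), & \alpha_s(x,y)&=\ip{e_s}{x},\\
v_{r_j}&=(\omega_{p_j},u_j), &
\alpha_{r_j}(x,y)&=\ip{\omega_{p_j}}{x}+(2+\kappa)\,\xi_j(y).
\end{align*}

\begin{proposition}
\label{prop:polytope}
These data satisfy all the hypotheses of Theorem~\ref{thm:vinberg}, including the
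one on vertices. The polytope $P$ is combinatorially the product of a
$(d-2)$-simplex and a $2n$-gon.
\end{proposition}
\begin{proof}
On $L\times L$ the Cartan matrix is the Gram matrix of $L$. For $s\in L$ we have
$A_{sr_j}=A_{r_js}=-\delta_{sp_j}$. By \eqref{eq:dual},
\[
A_{r_jr_j}=-\kappa+(2+\kappa)=2,\qquad
A_{r_{j\pm1}r_j}=-\kappa'+(2+\kappa)c=0 .
\]
So \eqref{eq:cartan} holds for every finite label.

The inequalities $\alpha_s\le0$ for $s\in L$ say that $x$ lies in the simplicial
cone $C$ spanned by the $\omega_s$. The others say that
\begin{equation}
\label{eq:fibre}
\xi_j(y)\le h_j(x):=-\frac{\ip{\omega_{p_j}}{x}}{2+\kappa}\qquad(j\in\ZZ/2n).
\end{equation}
For $x=0$ they force $y=0$. For $x\in C\setminus\{0\}$ we claim that
\begin{equation}
\label{eq:support}
0<c\,h_j(x)<h_{j-1}(x)=h_{j+1}(x).
\end{equation}
It is enough to take $x=\omega_s$, for which $(2+\kappa)h_j(x)$ is the $s$-th
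coordinate of $\omega_{p_j}$. These coordinates are positive. For $d=4,6$ they do
not depend on $j$, and $c<1$. For $d=5$, Table~\ref{tab:data} gives
$h_j/h_{j+1}\le\tau/(\tau-1)=\tau^2$, and $c\tau^2=(2\tau+1)/(\tau+3)<1$. This
proves \eqref{eq:support}.

Fix such an $x$, and consider the function on $Y^*$ that is linear on each sector
spanned by $\xi_j,\xi_{j+1}$ and takes the value $h_j(x)$ at $\xi_j$. By
\eqref{eq:balanced} and \eqref{eq:support} it is strictly convex across each ray.
It is therefore the support function of a polygon whose outward normals are exactly
the $\xi_j$. So \eqref{eq:fibre} defines a $2n$-gon with its sides in the cyclic
order of $\ZZ/2n$. This holds for every non-zero $x\in C$, including those on the
boundary, so $P$ has the stated combinatorial type.

In particular two facets meet in codimension two exactly when their label is
finite. The vertices are the sets $(L\setminus\{s\})\cup\{r_j,r_{j+1}\}$, which are
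elliptic by Lemma~\ref{lem:elliptic}.
\end{proof}

\section{The main theorem}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take any balanced sequence. By Proposition~\ref{prop:polytope} and
Theorem~\ref{thm:vinberg}, $W$ acts faithfully and properly on an open convex set
$\Omega\subseteq\Sph^d$, with compact fundamental domain $P$.

The representation on $V$ is irreducible. Indeed, the $\alpha_s$ span $V^*$, so a
non-zero invariant subspace contains a vector $x$ with some $\alpha_s(x)\ne0$, and
hence contains $v_s$. Moving along $T$ shows that it contains every $v_t$. These
span $V$, since $u_0$ and $u_1$ are independent by \eqref{eq:dual}.

The largest linear subspace in the closed cone over $\Omega$ is invariant. It is not
$V$, since otherwise $\Omega=\Sph^d$ and $W$ would be finite. So it is zero, and
$\Omega$ is properly convex. By Lemma~\ref{lem:elliptic} and
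Theorem~\ref{thm:benoist}, $\Omega$ is strictly convex.

Suppose that two balanced sequences give conjugate representations. Their Cartan
matrices are then conjugate by a diagonal matrix. They agree on the edges of $T$,
where the entries are non-zero, so they are equal. The Cartan matrix determines the
numbers $\xi_i(u_j)$, hence the linear relations among the $\xi_i$, hence $t$.
Lemmas~\ref{lem:spiral} and~\ref{lem:family} now give the family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The second assertion is Lemma~\ref{lem:anyN}. Suppose that $W$ is quasi-isometric to
$\HH^d$, and take the action given by Theorem~\ref{thm:tukia}. Its kernel $K$ is
finite and normal. Averaging over $K$ a vector in the cone over $\Omega$ gives a
non-zero $K$-fixed vector. By irreducibility $K$ fixes all of $V$, so $K$ is
trivial.

Let $s\in S$. In a proper cocompact action, the centralizer of an element of finite
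order acts cocompactly on its fixed set. So the centralizer $Z$ of $s$ acts properly
and cocompactly on $\Omega\cap\{\alpha_s=0\}$, a contractible $(d-1)$-manifold, and
has virtual cohomological dimension $d-1$. But $Z$ also acts properly on the fixed
subspace of $s$ in $\HH^d$, which must then have dimension at least $d-1$. Since $s$
acts non-trivially, it is a reflection. This contradicts Lemma~\ref{lem:noaction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Put $b=(2+\kappa-\kappa')/(1-\cos(\pi/n))$. Since $2+\kappa-\kappa'\ge\frac32$, we
have $b\ge3>2+\kappa$. In $\RR^{2,1}$ let
\[
w_j=\bigl(\sqrt b\,\cos(j\pi/n),\ \sqrt b\,\sin(j\pi/n),\ \sqrt{b-2-\kappa}\,\bigr),
\]
so that $\ip{w_i}{w_j}=2+\kappa-b\bigl(1-\cos((i-j)\pi/n)\bigr)$. The orthogonal sum
$U\oplus\RR^{2,1}$ has signature $(d,2)$. In it take $v_s=e_s$ for $s\in L$,
$v_{r_j}=\omega_{p_j}+w_j$, and $\alpha_s=\ip{v_s}{\cdot}$ for all $s\in S$. Then
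$\alpha_s(v_s)=2$ and \eqref{eq:cartan} holds. For a pair with label $\infty$,
\[
A_{r_ir_j}\le2-b\bigl(1-\cos(2\pi/n)\bigr)
=2-2(2+\kappa-\kappa')\bigl(1+\cos(\pi/n)\bigr)\le-\tfrac52 .
\]
Every $\alpha_s$ is negative on the interior of the cone $C\subset U$. So
Theorem~\ref{thm:anosov} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Every finite subgroup of $W$ fixes a point of $\Omega$, so it is conjugate into the
stabilizer of a vertex of $P$. Such a stabilizer fixes no other point of $\Omega$,
and distinct vertices of $P$ lie in distinct orbits. So $W_{d,n}$ has exactly
$2n(d-1)$ conjugacy classes of maximal finite subgroups, and this number determines
$n$.
\end{proof}

\begin{remark}[limits of the construction]
\label{rem:seven}
In the product of a $(d-2)$-simplex and a polygon, the $d-1$ facets coming from the
simplex form a minimal non-face. For a Gromov hyperbolic group they must span a
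Lann\'er diagram, so this combinatorial type cannot serve for $d\ge7$. We do not
know whether Corollary~\ref{cor:main} holds for any $d\ge7$, nor whether the groups
$W_{d,n}$ fall into infinitely many quasi-isometry classes.
\end{remark}

\section{Verification}
\label{sec:verification}

\subsection{The table}
Each vector $2\omega_p$ of Table~\ref{tab:data} is checked by multiplying it by the
Gram matrix of $L$; the result must be $-2$ in position $p$ and $0$ elsewhere. For
$d=6$ the five entries are
\begin{gather*}
2(3\tau+2)-\tau(4\tau+2)=0,\qquad 2(4\tau+2)-\tau(3\tau+2)-(3\tau+1)=0,\\
2(3\tau+1)-(4\tau+2)-2\tau=0,\qquad 4\tau-(3\tau+1)-(\tau-1)=0,\\
2(\tau-1)-2\tau=-2 .
\end{gather*}
For $d=4,5$ only the second entry is not immediate. It is
$4\tau-\beta^2\tau-(\tau-1)=0$ for $d=4$, and
$4\tau-\tau(\tau+1)-(2\tau-1)=0$ for $d=5$.

\subsection{The hexagon}
For $n=3$ we have $q+q^{-1}=1/c$. In the basis $1,\zeta-c$ of $Y^*$ and the dual
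basis of $Y$, the vectors of \S\ref{sec:construction} are
\[
\begin{array}{llll}
\xi_0=(1,0), & \xi_{\pm1}=(c,\pm1), & \xi_{\pm2}=(-cq^3,\pm q), & \xi_3=(-q^3,0),\\[3pt]
u_0=(1,0), & u_{\pm1}=(c,\pm\gamma), & u_{\pm2}=(-cq^{-3},\pm\gamma q^{-1}), &
u_3=(-q^{-3},0),
\end{array}
\]
where $\gamma=1-c^2$. All the relations \eqref{eq:dual} can be read off, except for
$\xi_{\pm2}(u_{\pm1})=q(1-cq)$ and $\xi_{\pm1}(u_{\pm2})=q^{-1}(1-cq^{-1})$. Both
equal $c$ because $c=q/(1+q^2)$. With Table~\ref{tab:data} this gives explicit
matrices for $W_{5,3}$ and $W_{6,3}$, which have $10$ and $11$ generators.

\section{Assumptions}
\label{sec:assumptions}

No step uses a computer. Apart from standard facts on Coxeter groups and
cohomological dimension, the proof uses the following published results.

\begin{enumerate}
\item \emph{Classifications:} the lists of finite Coxeter groups and of Lann\'er
diagrams.
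\item \emph{For part (a):} Theorems~\ref{thm:moussong}, \ref{thm:vinberg}
and~\ref{thm:benoist}.
\item \emph{For part (b):} part (a) and Theorem~\ref{thm:tukia}.
\item \emph{For part (c):} Theorems~\ref{thm:moussong} and~\ref{thm:anosov}.
Corollary~\ref{cor:main} does not depend on this part.
\end{enumerate}

\end{document}
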